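\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\bH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\im}{Im}

\title[Noise-induced periodicity beyond mean field]{Noise-induced periodicity beyond mean field: excitable rotators on an infinite hierarchical lattice}
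\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study noisy excitable rotators on an infinite hierarchical lattice, with symmetric and summable sine couplings. We prove that the noise-induced periodic solution of the mean-field Fokker--Planck equation persists for all times, as a time-periodic law of the infinite system, if the couplings satisfy a quantitative transience condition and the block sizes grow fast enough. The macroscopic oscillation is then reached from every initial condition. Conversely, if the random walk defined by the couplings is recurrent, there is no time-periodic law, whatever the block sizes. The existence proof is a renormalization argument for a system that has no known invariant measure and no rotation symmetry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $M_1,M_2,\dots\ge2$ be integers and let $\bH=\bigoplus_{n\ge1}\mathbb Z/M_n\mathbb Z$. The first $n$ coordinates form a subgroup $B_n$ of size $N_n=M_1\cdots M_n$, with $N_0=1$. Its cosets are the blocks of level $n$. Each site $v\in\bH$ carries an angle $\theta_v\in\T=\mathbb R/2\pi\mathbb Z$, and
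\begin{equation}\label{eq:model}
d\theta_v=F(\theta_v)\,dt+\sum_{n\ge1}\frac{\kappa_n}{N_n}\sum_{w\in v+B_n}\sin(\theta_w-\theta_v)\,dt+\sqrt2\,dW_v,
\qquad \kappa_n=\frac{K_n}{N_{n-1}} .
\end{equation}
Here $F$ is smooth, the $W_v$ are independent Brownian motions, $K_n>0$ and $\sum\kappa_n<\infty$. We write $J_{vw}$ for the total coefficient of $\sin(\theta_w-\theta_v)$, and we set $\Lambda_n=\sum_{m>n}\kappa_m$. The random walk with jump rates $J$ has Green function $\sum_{n\ge0}(N_n^{-1}-N_{n+1}^{-1})/\Lambda_n$ at the origin. It is therefore transient if and only if $\sum_n(N_n\Lambda_n)^{-1}<\infty$.

The drift of \eqref{eq:model} is Lipschitz in $\ell^\infty$, and the equation defines a Feller semigroup $\cP_t$ on $\T^\bH$. A \emph{time-periodic law} is a probability measure $\mu$ such that $t\mapsto\mu\cP_t$ is periodic and not constant. The main example is the active rotator of Shinomoto and Kuramoto \cite{SK}, for which $F(\theta)=\delta(1-a\sin\theta)$. For $a>1$ it is excitable. Without noise the network has a stable rest state, and without interaction every rotator is ergodic.

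\subsubsection{Mean-field results}
With a single level and $M_1\to\infty$, the law of a unit solves a nonlinear Fokker--Planck equation. Noise-induced periodic solutions of such equations go back to Scheutzow \cite{Sc}. For active rotators they were obtained in \cite{GPPP}. For a class of diffusions in $\mathbb R^d$, Lu\c con and Poquet \cite{LP1} constructed a linearly stable periodic solution together with a $C^2$ isochron map. In \cite{LP2} they used this map to show that the phase of a population of $N$ units diffuses on the time scale $N$ (see \cite{Da,BGPo} for plane rotators). A finite population thus loses its phase. Exact periodicity appears only in a limit where every pair interaction vanishes.

\subsubsection{Summable interactions}
The question behind these works is whether noise and interaction can sustain a rhythm forever in one fixed infinite system. Physical arguments predict that they can if the phase fluctuations remain bounded \cite{GMSB}; see also \cite{MS,BK}. The rigorous non-degenerate examples known to us \cite{JK,JKo} start from Gibbs measures with a continuous symmetry, and their rates are designed to rotate these measures. No such structure is available for \eqref{eq:model}. The invariant measures are unknown, $F$ breaks the rotation symmetry, and phase slips rule out comparison arguments. Moreover $\bH$ is amenable, so a large region that has lost the rhythm hardly feels its surroundings.

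Hierarchical lattices were introduced by Dyson \cite{Dy}, and their multiple time scales were studied in \cite{DGr}. The reversible case $F=0$ was considered by Garlaschelli, den Hollander, Meylahn and Zeegers \cite{GHMZ}. They conjectured that, in the limit of infinite block sizes, each level follows a renormalized Kuramoto dynamics. The sum $\sum1/K_n$ appears in their approximate analysis, and earlier in a multi-layer model of Dahms \cite{Da}. Here the blocks are finite, the time horizon is infinite and the dynamics is not reversible.

\subsection{The renormalization viewpoint}
We first describe the argument informally. Suppose that the mean-field equation of some unit has a stable periodic solution. A large finite population of these units then behaves like a single noisy oscillator, whose phase is given by the isochron map. We take this population as the new unit and show that its own mean-field equation has again a stable periodic solution. A statement of the type of \cite{LP1} and one of the type of \cite{LP2} thus become the two halves of a renormalization step.

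The phase of a block of level $n-1$ diffuses at rate $1/N_{n-1}$, and it is coupled to the other blocks with strength $K_n/N_{n-1}$. So level $n$ has effective temperature $1/K_n$. We prove that it changes the effective oscillator by $O(1/K_n)$, with no loss of derivatives. This is why the transience sum is the relevant quantity.

There are two main difficulties. First, the Fokker--Planck equation of a block lives in a dimension that tends to infinity, and its stability has to be derived from dimension-free estimates. Second, we cannot exclude that a block has other metastable states. We only show that they are very rare compared with their lifetime. The linearized equation may then have no uniform spectral gap, and the persistence theory of normally hyperbolic manifolds used in \cite{LP1} does not apply. We replace it by a summability estimate for a return map. The idea of choosing each scale after all the previous ones is borrowed from \cite{BrK}.

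\subsection{Main results}
For $K_1>2$ let $k>0$ solve $k=K_1I_1(k)/I_0(k)$, where $I_0,I_1$ are the modified Bessel functions. Set
\[
r_1=\frac{I_1(k)}{I_0(k)},\qquad a_c(K_1)=\frac{I_0(k)^2-1}{I_0(k)I_1(k)} .
\]
This is the mean-field threshold for oscillations at small $\delta$ \cite{GPPP}. Since $r_1=1-\frac1{2k}+O(k^{-2})$, we have $a_c(K_1)>1$ for large $K_1$. The next theorem therefore covers excitable rotators. We write $m_n=N_n^{-1}\sum_{v\in B_n}e^{i\theta_v}$.

\begin{theorem}\label{th:main}
Let $K_1>2$ and $|a|<a_c(K_1)$. There are $\epsilon_0,C>0$ with the following property. Let $F=\delta F_0$, where $F_0$ is smooth, $\|F_0-(1-a\sin)\|_\infty\le\epsilon_0$, and $\delta>0$ is small enough, depending on $K_1$ and $F_0$. Assume that
\[
\Sigma:=\sum_{n\ge2}\frac1{K_n}\le\epsilon_0 .
\]
Then there are thresholds $M_1^*$ and $M_n^*(M_1,\dots,M_{n-1})$ such that, whenever $M_n\ge M_n^*$ for all $n$, the following holds for some $\omega>0$ and some continuous non-constant $\gamma:\T\to\mathbb C$.
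\begin{enumerate}
\item The system \eqref{eq:model} has a translation-invariant time-periodic law of period $2\pi/\omega$, under which $\E[e^{i\theta_v(t)}]=\gamma(\omega t)$.
\item For every initial law and every $T>0$,
\[
\lim_{n\to\infty}\ \limsup_{t\to\infty}\ \E\Big[\min_{\psi\in\T}\ \max_{0\le s\le T}\big|m_n(t+s)-\gamma(\psi+\omega s)\big|\Big]=0 .
\]
\item If $\gamma_1(\omega_1t)$ is the order parameter of the periodic solution of the mean-field equation with coupling $K_1$, then $|\omega/\omega_1-1|+\|\gamma-\gamma_1\|_\infty\le C\Sigma$.
\end{enumerate}
\end{theorem}

By (2), the spatial average oscillates in every stationary regime of the infinite system. The converse result needs no assumption on $F$ or on the block sizes.

\begin{theorem}\label{th:no}
Assume that $\sum_n(N_n\Lambda_n)^{-1}=\infty$. Then $\|\cP_{t+s}f-\cP_tf\|_\infty\to0$ as $t\to\infty$, for every continuous $f$ and every $s>0$. In particular there is no time-periodic law.
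\end{theorem}

If $M_n\ge2^nK_{n+1}$ for all $n$, then
\begin{equation}\label{eq:NL}
K_{n+1}\le N_n\Lambda_n\le K_{n+1}+1\qquad(n\ge0).
\end{equation}
The two theorems therefore give an exact criterion.

\begin{corollary}
Let $K_1$ and $F$ be as in Theorem~\ref{th:main}, and let $K_n=\lambda k_n$ for $n\ge2$, with $k_n>0$. For $\lambda$ large and block sizes growing fast enough, \eqref{eq:model} has a time-periodic law if and only if $\sum1/k_n<\infty$, that is, if and only if the walk $J$ is transient.
\end{corollary}

\begin{rem}
The thresholds $M_n^*$ are not explicit and grow very fast. We do not prove existence for bounded $M_n$, nor for translation-invariant couplings on $\mathbb Z^d$.
\end{rem}

\subsection{Cycles and clocks}\label{sec:def}
From now on a \emph{block} means the system \eqref{eq:model} restricted to $B_n$ and to the levels up to $n$, for some $n\ge0$. Except in the proof of Theorem~\ref{th:no}, the sum of its couplings is at most $K_1+1$. We write $N$ for its size, $E=\T^N$ for its state space and $b$ for its drift. We speed up time by $N$ and add a bounded measurable \emph{input} $h_t\in\mathbb C=\mathbb R^2$:
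\begin{equation}\label{eq:block}
dX_t=Nb(X_t)\,dt+V(X_t)h_t\,dt+\sqrt{2N}\,dW_t,\qquad (V(x)h)_v=\im(he^{-ix_v}).
\end{equation}
The \emph{output} is $g(x)=N^{-1}\sum_ve^{ix_v}$. Inputs are deterministic unless stated otherwise. We denote by $P^h_{s,t}$ the transition kernel and by $\bP^h_\mu$ the law of the path. The norm $\|\cdot\|$ is total variation and $\Ent$ is relative entropy. The letters $c,C$ denote positive constants that may change from line to line.

A \emph{population} consists of $M$ copies of a block, each receiving the input $K\la\mu^M_t,g\ra$, where $\mu_t^M$ is their empirical measure. After speeding up time by $M$, it is a block of the next level. Its mean-field limit is the case $u=0$ of the controlled nonlinear Fokker--Planck equation
\begin{equation}\label{eq:FP}
\partial_t\mu_t=N\Delta\mu_t-\nabla\cdot\big(\big[Nb+V(K\la\mu_t,g\ra+u_t)\big]\mu_t\big).
\end{equation}
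We write $\mu_t=S^u_t\mu_0$ and $S_t=S^0_t$. This semilinear parabolic equation defines a smooth local semiflow in $H^{-s}(E)$ \cite{He}. We fix $s>N/2+2$, so that the norm $\|\cdot\|_{-s}$ induces the weak topology on probability measures.

A \emph{stable cycle} $\cC=(\nu_t)$ is a non-stationary periodic orbit of probability measures whose Floquet multipliers on perturbations of zero mass lie in the open unit disc, apart from a simple multiplier $1$. It attracts nearby orbits exponentially fast. If its period is $2\pi/(N\omega)$, its basin carries an isochron map $\vartheta$ with values in $\T$, which satisfies $\vartheta(S_t\mu)=\vartheta(\mu)+N\omega t$. This map is smooth in $H^{-s}$ (compare \cite{LP1}). Indeed, on a transversal section it is a multiple of the sum of the excess return times along the iterates of the Poincar\'e map, and all derivatives of these iterates decay exponentially.

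Put $\chi_t(x)=D\vartheta(\nu_t)(\delta_x-\nu_t)$. The \emph{data} of the cycle are $(\omega,\gamma,Z,\sD)$, where, for $\psi=\vartheta(\nu_t)$,
\begin{equation}\label{eq:data}
\gamma(\psi)=\la\nu_t,g\ra,\qquad Z(\psi)\cdot h=\la\nu_t,\nabla\chi_t\cdot Vh\ra,
\end{equation}
and $\sD>0$ is the time average of $N\la\nu_t,|\nabla\chi_t|^2\ra$. The associated coupling function is
\[
\Gamma(\phi)=\frac1{2\pi}\int_\T Z(\psi)\cdot\gamma(\psi+\phi)\,d\psi .
\]
The next definition says that leaving the cycle costs much more entropy than returning to it.

\begin{definition}
A stable cycle is \emph{dominant} if there are $t_0,I>0$ and a weakly open set $\cS\supset\cC$ of probability measures, whose closure lies in the basin, such that:
\begin{itemize}
\item[(D1)] Let $Q$ be a law on paths $[0,2t_0]\to E$ with marginals $Q_t$, and let $h_t=K\la Q_t,g\ra$. If $Q_0\in\overline\cS$ and $\Ent(Q|\bP^h_{Q_0})\le I$, then $Q_t\in\cS$ for $t\in[t_0,2t_0]$.
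\item[(D2)] Every probability measure can be steered into the basin in finite time by a bounded control with $\frac14\int|u_t|^2dt<I/6$.
\end{itemize}
\end{definition}

\begin{definition}
A sequence of blocks, indexed by $j$ and of sizes $N\to\infty$, is a \emph{clock} with smooth data $(\omega,\gamma,Z,\sD)$ if there are numbers $\Omega\sim N\omega$, open sets $G\subset E$, and measurable maps $\Theta:E\to\T$ continuous on $\overline G$, all depending on $j$, with the following properties. For each $H$ they hold as $j\to\infty$, uniformly over the inputs bounded by $H$.
\begin{itemize}
\item[(C1)] Let $0<t_1<t_2$. Uniformly in $X_0\in\overline G$, the process $X$ can be coupled with a solution of
\begin{equation}\label{eq:phase}
d\phi_t=Z(\Omega t+\phi_t)\cdot h_t\,dt+\sqrt{2\sD}\,dW_t,\qquad\phi_0=\Theta(X_0),
\end{equation}
so that, with probability $1-o(1)$ and for all $t\in[t_1,t_2]$,
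\[
X_t\in G,\qquad\Theta(X_t)=\Omega t+\phi_t+o(1),\qquad g(X_t)=\gamma(\Omega t+\phi_t)+o(1).
\]
\item[(C2)] If $x,y\in\overline G$ and $\Theta(x)-\Theta(y)\to0$, then $\|(\delta_x-\delta_y)P^0_{0,t}\|\to0$ for each $t>0$.
\item[(C3)] There are $p>0$ and $\tau\ge1$ with $p\tau^4\to0$ such that, for all $x\in E$ and $t\ge1$,
\[
\bP^h_x(X_t\notin G)\le p+2e^{-t/\tau}\mathbf 1_{x\notin\overline G}.
\]
\end{itemize}
\end{definition}

Theorem~\ref{th:main} follows from three propositions. The first one starts the induction.

\begin{proposition}\label{pr:base}
Let $K_1>2$ and $|a|<a_c(K_1)$. There are $A,C_0>0$ such that the following holds for every $\eta>0$. If $F_0$ is uniformly close enough to $1-a\sin$ and $\delta>0$ is small enough, then \eqref{eq:FP} with $N=1$ and $K=K_1$ has a dominant stable cycle with
\[
\|\Gamma/A-\sin\|_{C^2}\le\eta,\qquad\sD+\|\gamma''\|_\infty\le C_0,\qquad\operatorname{diam}\gamma(\T)\ge r_1 .
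\]
\end{proposition}

\begin{proposition}\label{pr:pop}
Fix a block and $K$ such that \eqref{eq:FP} has a dominant stable cycle. Then the populations of $M$ copies form, as $M\to\infty$, a clock with the data of this cycle. Properties {\rm(C1)} and {\rm(C3)} also hold for adapted inputs.
\end{proposition}

\begin{proposition}\label{pr:RG}
For all $A,\sD_*>0$ there are $\eta_*,C_*>0$ with the following property. Consider a clock with $\eta:=\|\Gamma/A-\sin\|_{C^2}\le\eta_*$ and $\sD\le\sD_*$, and let $K\ge1/\eta_*$. For $j$ large, the equation \eqref{eq:FP} of the $j$-th block has a dominant stable cycle. For a suitable origin of the phase, its data satisfy
\begin{gather*}
\|\Gamma_j/A-\sin\|_{C^2}\le\eta+C_*/K,\qquad\sD_j\le\sD+C_*/K,\qquad|\omega_j/\omega-1|\le1/K,\\
\|\gamma_j''\|_\infty\le\|\gamma''\|_\infty+1/K,\qquad\|\gamma_j-\gamma\|_\infty\le C_*(1+\|\gamma''\|_\infty)/K .
\end{gather*}
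\end{proposition}

\subsection{Structure of the paper}
Section~\ref{sec:main} deduces Theorem~\ref{th:main} from the three propositions, which are proved in Sections~\ref{sec:base}, \ref{sec:pop} and~\ref{sec:RG}. Section~\ref{sec:no} proves Theorem~\ref{th:no}. Appendix~\ref{app:phase} studies the limiting phase equation at low temperature. Appendix~\ref{app:unif} contains three estimates that are uniform in the size of the block.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\noindent\textbf{Step 1: the induction.} Take $A,C_0$ from Proposition~\ref{pr:base}, and $\eta_*,C_*$ from Proposition~\ref{pr:RG} with $\sD_*=C_0+1$. Choose $\epsilon_0\le\min(1/2,\eta_*)$ so small that $C_*\epsilon_0\le\min(1,\eta_*/2)$ and that Proposition~\ref{pr:base} applies with $\eta=\eta_*/2$. This gives a dominant stable cycle $\nu^1$ for the block of level $0$.

Suppose that $M_1,\dots,M_{n-1}$ are chosen, and that the block of level $n-1$ with coupling $K_n$ has a dominant stable cycle $\nu^n$ with data $(\omega_n,\gamma_n,Z_n,\sD_n)$. By Proposition~\ref{pr:pop}, the blocks of level $n$ form a clock as $M_n\to\infty$. By Proposition~\ref{pr:RG}, for all large $M_n$ they have a dominant stable cycle $\nu^{n+1}$ for the coupling $K_{n+1}$. We also require $M_n\ge2^nK_{n+1}$, so that \eqref{eq:NL} holds.

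The increments of $\eta$ and of $\sD$ sum to at most $C_*\Sigma$. Hence the hypotheses of Proposition~\ref{pr:RG} hold at every level. Its remaining bounds show that $\omega_n\to\omega>0$ and $\gamma_n\to\gamma$ uniformly, and they give (3). Reducing $\epsilon_0$, we get $\operatorname{diam}\gamma(\T)\ge r_1/2$.

\medskip\noindent\textbf{Step 2: the periodic law.} We return to the time unit of \eqref{eq:model}. Let $\mu^n_t$ be the product, over the blocks of level $n-1$, of the point of $\nu^n$ with phase $\omega_nt$. By Doeblin's condition, $\nu^n$ is the only entire solution of the linear Fokker--Planck equation with its own input. So it is invariant under the translations of $B_{n-1}$, and $\mu_t^n(e^{i\theta_v})=\gamma_n(\omega_nt)$ for every $v$.

The curve $\mu^n_t$ is the law of a diffusion whose drift differs from that of \eqref{eq:model} by at most $2\Lambda_{n-1}\to0$ at each site. Let $\mu$ be a weak limit point of $\mu_0^n$. Gr\"onwall's lemma in $\ell^\infty$ and the Feller property give $\mu^n_t\to\mu\cP_t$ along the subsequence, locally uniformly in $t$. This proves (1).

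\medskip\noindent\textbf{Step 3: arbitrary initial laws.} Inside the infinite system, $B_n$ solves \eqref{eq:block} with an adapted input bounded by $N_n\Lambda_n\le K_{n+1}+1$. By (C3), at all large times it lies in $G$ with probability at least $1-2p$. We then apply (C1) with $[t_1,t_2]=[1,2]$. An interval of length $n$ for \eqref{eq:model} has length $n/N_n$ for \eqref{eq:block}, and $\phi$ moves by $o(1)$ on it as $M_n\to\infty$. Enlarging $M_n^*$, we obtain
\[
\limsup_{t\to\infty}\E\Big[\min_\psi\max_{0\le s\le n}|m_n(t+s)-\gamma_n(\psi+\omega_ns)|\Big]\le2^{-n}.
\]
This implies (2). \qed

\section{Proof of Proposition~\ref{pr:base}}\label{sec:base}

\noindent\textbf{Step 1: the cycle.} For $\delta=0$, \eqref{eq:FP} is the reversible Kuramoto equation. It has a circle $\cC_0$ of equilibria $q_\psi=q(\cdot-\psi)$, where $q=e^{k\cos}/(2\pi I_0)$ and $I_0=I_0(k)$. The linearization at $q$ has the simple eigenvalue $0$, and the rest of its spectrum is discrete and negative \cite{BGPa}. Every solution with $\la\mu_0,g\ra\ne0$ converges to $\cC_0$ \cite{GPP}. Define $\chi$ by
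\[
\chi'=\frac{1-e^{-k\cos}/I_0}{1-I_0^{-2}} .
\]
One checks that $\int\chi'q=1$ and that $\chi''-k\sin\theta\,\chi'+K_1\int\sin(\theta-\cdot)\chi'q=0$. So the spectral projection on the kernel is $\xi\mapsto-\la\xi,\chi\ra q'$. Moreover $\int e^{i\theta}\chi'q=1/a_c$.

We apply the persistence theorem for normally attracting manifolds of equilibria (\cite[Chapter~9]{He} and \cite{BLZ}; see \cite{GPPP} for this equation). For small $\delta$ there is an invariant circle $\psi\mapsto q^\delta_\psi$, of class $C^5$ in $(\delta,\psi)$, with $q^0_\psi=q_\psi$. It attracts exponentially fast a neighborhood of $\cC_0$ that does not depend on $\delta$. The flow on it is $\dot\psi=\delta f_\delta(\psi)$, and
\[
f_\delta\to f=\int F_0(\cdot+\theta)\chi'(\theta)q(\theta)\,d\theta\qquad\text{in }C^3\text{ as }\delta\to0 .
\]
For $F_0=1-a\sin$ we get $f=1-(a/a_c)\sin>0$. The map $F_0\mapsto f$ is continuous from $C^0$ to $C^3$. Under our assumptions the invariant circle is therefore a stable cycle.

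\medskip\noindent\textbf{Step 2: the data.} On the cycle, $\vartheta$ converges in $C^3$ to a diffeomorphism $\vartheta_0(\psi)$ with $\vartheta_0'$ proportional to $1/f$. For $T$ large and then $\delta$ small, $DS_T$ is close along the cycle to the spectral projection above. The identity $D\vartheta(\nu_t)=D\vartheta(\nu_{t+T})DS_T$ then shows that $D\vartheta(q^\delta_\psi)$ is bounded and converges to $\vartheta_0'(\psi)\chi(\cdot-\psi)$. Hence $\sD$ converges, $\gamma$ converges in $C^2$ and $Z$ converges uniformly. At the phase $\vartheta_0(\psi)$ the limits are
\[
\gamma=r_1e^{i\psi},\qquad Z\cdot h=a_c^{-1}\vartheta_0'(\psi)\im(he^{-i\psi}).
\]
All these limits depend continuously on $f$. So it suffices to show that the limit of $\Gamma$ is $A\sin$, with $A=r_1/a_c$, when $F_0=1-a\sin$.

In that case $e^{i\psi}$ solves a Riccati equation. Its flow consists of automorphisms of the unit disc and has no equilibrium on the circle. Hence $e^{i\psi}=\Psi(z)$, where $z=e^{i\vartheta_0(\psi)}$ and $\Psi$ is an automorphism of the disc. It follows that $\vartheta_0'(\psi)e^{-i\psi}=1/(z\Psi'(z))$. Since $\Psi(z)/(z\Psi'(z))$ is real on the circle, the limit of $\Gamma(\phi)$ is
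\[
A\,\im\int_{|z|=1}\frac{\Psi(e^{i\phi}z)-\Psi(z)}{z\Psi'(z)}\,\frac{|dz|}{2\pi}=A\,\im(e^{i\phi}-1)=A\sin\phi .
\]
Here we used the mean value property, the integrand being holomorphic in the disc.

\medskip\noindent\textbf{Step 3: dominance.} Let $\cS$ be a small neighborhood of $\cC_0$. Choose $t_0$ such that, for $\delta=0$, $S_t\overline\cS\subset\cS$ when $t\ge t_0$. If $Q$ is as in (D1), Pinsker's inequality, \eqref{eq:dh} and Gr\"onwall's lemma give $\|Q_t-S_tQ_0\|\le C\sqrt I$ on $[0,2t_0]$. So (D1) holds with some $I>0$ for all small $\delta$.

If $\la\mu,g\ra=0$, a constant control $u$ gives
\begin{equation}\label{eq:kick}
\partial_t\la\mu_t,g\ra\big|_{t=0}=\tfrac12\big(u-\bar u\la\mu,e^{2i\theta}\ra\big),
\end{equation}
which cannot vanish for both real and imaginary $u$. So for $\delta=0$ every $\mu$ can be steered into $\cS$ at an arbitrarily small cost. By compactness finitely many controls suffice. They still work for small $\delta$, which gives (D2). \qed

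\section{Proof of Proposition~\ref{pr:pop}}\label{sec:pop}

In this section the block is fixed and the constants may depend on it. We call \emph{fast} the time of \eqref{eq:FP}, and \emph{slow} the time of the population seen as a block. One slow unit is $M$ fast units. In fast time, an input $h$ to the population adds $h/M$ to the input of each copy. For $\mathbf x\in E^M$ with empirical measure $\mu_{\mathbf x}$, we set
\[
G=\{\mathbf x:\mu_{\mathbf x}\in\cS\},\qquad\Theta(\mathbf x)=\vartheta(\mu_{\mathbf x}),
\]
with $\Theta=0$ outside the basin.

\medskip\noindent\textbf{Step 1: proof of (C3).} We work in fast time. The noise is additive. So on a bounded interval the empirical measure $Q$ of the paths is a continuous function of the empirical measure of the pairs (initial point, noise) \cite{Ta}. The term $h/M$ moves each path by $O(1/M)$, even if $h$ is adapted. We apply Sanov's theorem, in the form of \cite{DG} for converging initial empirical measures. Since relative entropy decreases under maps, we get a large deviation upper bound with the rate $\Ent(Q|\bP_{Q_0}^{K\la Q_\cdot,g\ra})$. By compactness it is uniform in the initial configuration.

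This has two consequences. First, by (D1),
\begin{equation}\label{eq:exit}
\bP_{\mathbf x}\big(\mu^M_t\notin\cS\text{ for some }t\in[t_0,2t_0]\big)\le e^{-IM+o(M)},\qquad\mathbf x\in\overline G .
\end{equation}
Second, on bounded intervals $\mu^M_t$ stays within any fixed distance of $S_t\mu_0^M$, up to an exponentially small probability. We iterate this bound and use the stability of $\cC$. With probability $1-O(e^{-cM})$, a population started in $\overline G$ enters any given neighborhood of $\cC$ in a bounded time and stays there until time $M^2$. During all this time it remains in a fixed compact subset of the basin.

By (D2) and compactness, finitely many controls of cost less than $I/6$ suffice to bring every measure into $\cS$ at a common time $t_*\in t_0\mathbb N$. Adding a control $u$ to the input of every copy has entropy at most $\frac M4\int|u|^2$. The controlled population is in $G$ at time $t_*$ with probability $1-o(1)$. The entropy inequality
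\begin{equation}\label{eq:ent}
Q(B)\log\big(1/\bP(B)\big)\le\Ent(Q|\bP)+1
\end{equation}
gives $\bP_{\mathbf x}(\mu^M_{t_*}\in\cS)\ge e^{-IM/6}$ for all $\mathbf x$ and large $M$. So $y_l=\bP(\mu^M_{lt_*}\notin\cS)$ satisfies
\[
y_{l+1}\le(1-e^{-IM/6})y_l+e^{-IM+o(M)} .
\]
Intermediate times are covered by \eqref{eq:exit}. This gives (C3) with $\tau=e^{IM/6}$ and $p=e^{-5IM/6+o(M)}$.

\medskip\noindent\textbf{Step 2: proof of (C1).} As in \cite{LP2}, we apply It\^o's formula to $\Theta_t=\vartheta(\mu^M_t)$. This is possible because $x\mapsto\delta_x$ is $C^2$ with values in $H^{-s}$. In slow time, and as long as $\mu^M$ is in the basin,
\begin{equation}\label{eq:ito}
d\Theta_t=\big[MN\omega+\mathcal Z(\mu^M_t)\cdot h_t+\mathcal B(\mu_t^M)\big]dt+d\mathcal M_t,\qquad d\la\mathcal M\ra_t=2\mathcal D(\mu_t^M)\,dt .
\end{equation}
Here $\mathcal Z(\mu)\cdot h=\la\mu,\nabla D\vartheta(\mu)\cdot Vh\ra$ and $\mathcal D(\mu)=N\la\mu,|\nabla D\vartheta(\mu)|^2\ra$, while
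\[
\mathcal B(\mu)=N\int\sum_vD^2\vartheta(\mu)(\partial_v\delta_x,\partial_v\delta_x)\,\mu(dx).
\]
These three functions are continuous. By Step~1, after a slow time $o(1)$ we may replace their argument by the point of $\cC$ with phase $\Theta_t$, with an error $o(1)$. The same holds for $\la\mu^M_t,g\ra$.

The process $\Theta_t-MN\omega t$ is tight. By the Riemann--Lebesgue lemma, the time integrals of $\mathcal B$ and $\mathcal D$ converge to $\bar{\mathcal B}t$ and $\sD t$, where $\bar{\mathcal B}$ is the average of $\mathcal B$ over $\cC$. By the Dambis--Dubins--Schwarz theorem, $\mathcal M=\sqrt{2\sD}\,W+o(1)$. Gr\"onwall's lemma now gives (C1) with $\Omega=MN\omega+\bar{\mathcal B}$.

\medskip\noindent\textbf{Step 3: an exact coupling.} We take $h=0$ and work in fast time. We claim that for each $R$ there is $c_R>0$ with the following property, for large $M$. If $\|\mu_{\mathbf x}-\mu_{\mathbf y}\|_{-s}\le RM^{-1/2}$, the populations started at $\mathbf x$ and $\mathbf y$ can be coupled to coincide at time $C\log M$ with probability at least $c_R$.

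Let $\mathbf X$ be the population started at $\mathbf x$, and put $k_t=K\la\mu_{\mathbf X_t},g\ra$. Let $\mathbf Y$ start at $\mathbf y$, each copy receiving the same input $k_t$. At each integer time we lift every pair of corresponding copies to nearest points of $\mathbb R^N$. We couple them by reflection, and synchronously once they have met. The drifts are bounded, so each pair meets within one time unit with a conditional probability bounded below. The number $n_t$ of pairs that have not met thus satisfies $\E n_t\le CMe^{-ct}$.

The difference $\zeta_t=\mu_{\mathbf X_t}-\mu_{\mathbf Y_t}$ solves the linear Fokker--Planck equation with input $k$, up to an $H^{-s}$-valued martingale. The pairs that have met cancel, so the quadratic variation of this martingale grows at rate at most $Cn_t/M^2$. For $t\in[l,l+1]$, the energy estimate in $H^{-s}$ gives
\[
\zeta_t=\zeta_lP^k_{l,t}+\xi_{l,t},\qquad\E\|\xi_{l,t}\|_{-s}^2\le Ce^{-cl}/M .
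\]
By smoothing and Doeblin's condition, $\|\zeta P^k_{l,t}\|_{-s}\le Ce^{-c(t-l)}\|\zeta\|_{-s}$ for every $\zeta$ of zero mass and every input bounded by $K$. We apply this bound path by path and sum over $l$. We obtain $\E\|\zeta_t\|^2_{-s}\le C(1+R^2)e^{-ct}/M$.

By Girsanov's theorem, the entropy of $\mathbf Y$ relative to the true population started at $\mathbf y$ is at most
\[
\frac{MK^2}4\,\E\int_0^\infty|\la\zeta_t,g\ra|^2dt\le C(1+R^2).
\]
Two laws with relative entropy $L$ have a common part of mass at least $e^{-L}/2$. Since $\mathbf X=\mathbf Y$ at time $C\log M$ with probability $1-o(1)$, the claim follows.

\medskip\noindent\textbf{Step 4: proof of (C2).} For a slow time $t>0$, let $\Delta(t)$ be the supremum of $\limsup_M\|(\delta_{\mathbf x}-\delta_{\mathbf y})P^0_{0,t}\|$ over all sequences as in (C2). Take such a sequence.

On bounded fast intervals, the energy estimate gives $\E\|\mu^M_t-S_t\mu^M_0\|_{-s}^2\le C/M$. Near $\cC$, the flow halves the distance to $\cC$ in a fixed time. Together with Step~1, this shows that after a fast time $C\log M$ both empirical measures are at expected distance $O(M^{-1/2})$ from $\cC$. By \eqref{eq:ito}, their phases still differ by $o(1)$ in probability.

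We let the population that lags behind run for the extra fast time $o(1)$ that separates the two nearest points of $\cC$. By \eqref{eq:shift}, this changes its law at the final slow time by $o(1)$ in total variation. For a large $R$, the two empirical measures are now within $RM^{-1/2}$ of each other with probability at least $1/2$. On that event we apply Step~3.

Altogether the two populations merge with probability at least $c_R/2$, in a slow time $o(1)$. Whether they merge or not, with probability $1-o(1)$ they end in $G$ with phases $o(1)$ apart. The total variation distance is non-increasing in time. Therefore $\Delta(t)\le(1-c_R/2)\Delta(t')$ for all $0<t'<t$, and iteration gives $\Delta(t)=0$. \qed

\section{Proof of Proposition~\ref{pr:RG}}\label{sec:RG}

Here $o(1)$ refers to $j\to\infty$. Until Step~7 the constants may depend on the clock and on $K$, but never on $j$. The averaged version of \eqref{eq:FP} is
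\begin{equation}\label{eq:avg}
\partial_t\rho=\sD\rho''-K\Big(\rho\int\Gamma(\phi'-\cdot)\rho(d\phi')\Big)' .
\end{equation}
We write $\bar S_t$ for its flow, and $\bar S_t^u$ for the flow with the extra drift $Z(\Omega t+\phi)\cdot u_t$. In the time variable $KAt$, \eqref{eq:avg} is the equation of Appendix~\ref{app:phase}, with coupling function $\Gamma/A$ and $\eps=\sD/(KA)$. We take $r$ and $c_0$ from that appendix. We choose $\eta_*$ so small that all its results apply, including Lemma~\ref{lem:steer} with $\alpha=c_0A^2/(3\sD_*)$. We fix $H\ge K+1$ larger than all the inputs used below.

\medskip\noindent\textbf{Step 1: approximation in total variation.} Let $\sm$ be the invariant law of the block without input. Put $R_\psi\rho=\rho(\cdot-\psi)$, and lift a continuous function on $\T$ to the measure $\iota\rho=2\pi\,\rho(\Theta)\,\sm$. By (C3), $\sm(G^c)\le p$. By (C1) and stationarity, the nonzero Fourier modes of the law of $\Theta$ under $\sm$ tend to $0$. So this law becomes uniform.

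Let $\rho_t$ be the density of $\phi_t$ in \eqref{eq:phase}. For $t$ in a compact subset of $(0,\infty)$, it is bounded in $C^2$. We claim that, uniformly in such $t$, in $h$ and in $x\in\overline G$,
\begin{equation}\label{eq:LLT}
\|\delta_xP^h_{0,t}-\iota R_{\Omega t}\rho_t\|\to0 .
\end{equation}
Take $t'=t-\lambda$ with $\lambda$ small. By \eqref{eq:dh}, switching off the input on $[t',t]$ costs $C\sqrt\lambda$. The measures $\delta_xP^h_{0,t'}$ and $\iota R_{\Omega t'}\rho_{t'}$ are asymptotically carried by $G$, and by (C1) their phase marginals become weakly close. So they can be coupled with phases $o(1)$ apart. By (C2), their images under $P^0_{0,\lambda}$ are $o(1)$ apart. Finally, $\sm$ is invariant, so (C1) gives
\[
\|(\iota R_{\Omega t'}\rho_{t'})P^0_{0,\lambda}-\iota R_{\Omega t}\rho_t\|\le2\pi\,\E^0_\sm\big|\rho_{t'}(\Theta(X_0)-\Omega t')-\rho_t(\Theta(X_\lambda)-\Omega t)\big|\le C\sqrt\lambda+o(1).
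\]
This proves \eqref{eq:LLT}.

Now let $\mu(\overline G^c)\to0$, let $h$ be the total input along $S^u_t\mu$, and let $\rho_t$ be the law of the corresponding solution of \eqref{eq:phase}. By (C1), $h_t=K\la\rho_t,\gamma(\Omega t+\cdot)\ra+u_t+o(1)$ for $t>0$. The processes $\phi$ are tight and $\Omega\to\infty$. So the Riemann--Lebesgue lemma replaces $Z(\Omega t+\phi)\cdot\gamma(\Omega t+\phi')$ by $\Gamma(\phi'-\phi)$. With Gr\"onwall's lemma and \eqref{eq:LLT}, we get
\begin{equation}\label{eq:C0}
\|S^u_t\mu-\iota R_{\Omega t}\bar S^u_t(\Theta_*\mu)\|\to0,
\end{equation}
locally uniformly in $t>0$ and uniformly over bounded controls.

We record two more facts. The densities $\rho_1$ are bounded below, so \eqref{eq:LLT} gives Doeblin's condition on $G$. Hence, for every $q$ of zero mass,
\begin{equation}\label{eq:doeb}
\|qP^h_{t,t+1}\|\le(1-c)\|q\|+2|q|(G^c).
\end{equation}
Next, observe the block at times that are at least one unit apart. By (C3), from any starting point,
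\begin{equation}\label{eq:kill}
\bP(\text{the first $l$ observations are all in }G^c)\le Ce^{-cl/\tau}.
\end{equation}

\medskip\noindent\textbf{Step 2: the set $\cS$.} Let $I=c_0/\eps$ and $\hat p=|\log p|^{-1/2}$. Define the open set
\[
\cS=\big\{\mu:\ \mu(G^c)<\hat p,\ \ \mu(x\in G,\,|\Theta(x)-\psi|<r)>1-r\text{ for some }\psi\big\}.
\]
Its closure satisfies the non-strict inequalities, with $\overline G$ in place of $G$. Put $T_1=1+1/\sD$ and $t_0=T_1+\tau\log(2/p)$. We check that the implication in (D1) holds.

Let $Q$ be as in (D1). By (C3) and \eqref{eq:ent}, we have $Q_t(G^c)=o(1)$ for $t\ge1$, and $Q_t(G^c)\le(I+1)/|\log2p|<\hat p$ for $t\ge t_0$. For the second condition in $\cS$, consider the windows $[lT_1,(l+2)T_1]$. By the chain rule, the entropy of $Q$ on a window, given the initial point of the window, is at most $I$. We claim that if the non-strict condition holds at the start of a window, then the strict one holds on its second half. Induction on $l$ then gives (D1).

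To prove the claim, take one such window for each $j$. Extend $Q$ to a law of $(X,\phi)$ by using the conditional law of $\phi$ given $X$ in the coupling (C1). This does not change the entropy. By \eqref{eq:ent}, the conclusions of (C1) hold under $Q$, and the laws of $\phi$ are tight. Along a subsequence they converge to a law $\bar Q$. The averaging of Step~1 shows that the reference laws converge to the diffusion with drift $K\int\Gamma(\phi'-\phi)\bar Q_t(d\phi')$. By lower semicontinuity of the entropy, Lemma~\ref{lem:rigid} applies to $\bar Q$. It gives the condition with $r/2$ in place of $r$ after time $1/\sD$, which proves the claim.

Next we steer an arbitrary $\mu$ into $\cS$. We first wait until $\mu_t(G^c)\le2p$, and restart time there. We take the control $(a_1,a_2)$ that Lemma~\ref{lem:steer} provides for the phase marginal, and we apply
\[
u_t=Ka_1(KAt)\,\gamma(\Omega t)+Ka_2(KAt)\,\gamma(\Omega t+\pi/2).
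\]
After averaging, this is the control of that lemma. Since $|\gamma|\le1$, its cost is less than $K\alpha/(2A)\le I/6$. We then wait for a time $T_1$. By \eqref{eq:C0}, Lemma~\ref{lem:rigid} and (C3), the resulting measure is in $\cS$. To obtain dominance, it remains to find a stable cycle in $\cS$ that attracts $\overline\cS$.

\medskip\noindent\textbf{Step 3: close orbits and their linearization.} Let $R_{\bar\omega t}\bar\rho$ be the traveling wave of \eqref{eq:avg} given by Proposition~\ref{pr:wave}, and let $\chi$ be the function defined there. Put
\[
\Omega'=\Omega+\bar\omega,\qquad\sigma_\psi=\iota R_\psi\bar\rho,\qquad e_\psi=\partial_\psi\sigma_\psi .
\]
The expected new data are
\begin{equation}\label{eq:plus}
\gamma^+(\psi)=\la\bar\rho,\gamma(\psi+\cdot)\ra,\qquad Z^+(\psi)=\la\bar\rho,\chi'Z(\psi+\cdot)\ra,\qquad\sD^+=\sD\la\bar\rho,\chi'^2\ra .
\end{equation}
The formula for $Z^+$ is the collective phase response derived formally in \cite{Ka}.

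Given $\zeta_j\to0$, we call an orbit \emph{close} if for each of its times $t$ there is a phase $\psi$ such that
\[
\|\mu_{t+s}-\sigma_{\psi+\Omega's}\|\le\zeta_j\qquad\text{for }0\le s\le1/\zeta_j .
\]
Step~2 with zero entropy gives $S_t\overline\cS\subset\cS$ for $t\ge t_0$. By \eqref{eq:C0}, Proposition~\ref{pr:wave}(1) and a diagonal argument, we can choose $\zeta_j$ so that every orbit from $\overline\cS$ is close after a time that depends only on $j$, even with the error $\zeta_j/2$. Then the entire orbits in $\overline\cS$ are close. By continuity, so are the orbits that start near enough to such an orbit in total variation. Entire orbits exist in $\overline\cS$, since it contains limit sets. By (C3) they give mass at most $p$ to $G^c$.

We claim that for each $\lambda\in(0,1)$ there is $T\ge1$ with the following property. If $\|\mu-\sigma_\psi\|=o(1)$, $t\in[T,T+1]$ and $q$ has zero mass, then for large $j$
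\begin{equation}\label{eq:C1}
\big\|DS_t(\mu)q-\la q,\chi(\Theta-\psi)\ra\,e_{\psi+\Omega't}\big\|\le\lambda\|q\|+C_T|q|(G^c).
\end{equation}
To see this, apply \eqref{eq:C0} along the segment from $\mu$ to $\delta_x$, with $x\in G$. By Lemma~\ref{lem:gir} the second derivatives are bounded uniformly in $j$, so the first derivatives converge as well. Proposition~\ref{pr:wave}(2) describes their limit. For $x\notin G$ we only use that the derivative is bounded. Integrating against $q(dx)$ gives \eqref{eq:C1}. From now on, constants without the subscript $T$ do not depend on $\lambda$ or $T$.

By Lemma~\ref{lem:time} and interpolation, the output of a close orbit, as a function of $\Omega't$, is locally $C^2$-close to a translate of $\gamma^+$. The function $\gamma^+$ is not constant, as Step~7 shows independently. Fix $\psi^*$ with $n^*=(\gamma^+)'(\psi^*)\neq0$, and put
\[
\ell(q)=\la q,g\ra\cdot n^*/|n^*|^2,\qquad e=e_{\psi^*},
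\]
so that $\ell(e)=1+o(1)$. At each turn, a close orbit crosses the hyperplane $\ell=\gamma^+(\psi^*)\cdot n^*/|n^*|^2$ exactly once near the phase $\psi^*$. The crossing is transversal and occurs at a phase $\psi^*+o(1)$. We call these times \emph{passages}. They are $(2\pi+o(1))/\Omega$ apart.

\medskip\noindent\textbf{Step 4: time shifts.} Let $\nu$ be an entire orbit in $\overline\cS$. For $s\ne0$ with $\Omega s=o(1)$, put $d_t=(\nu_{t+s}-\nu_t)/(\Omega s)$. We show that, uniformly in $t$ and $s$,
\begin{equation}\label{eq:d}
\|d_t\|\le C,\qquad\tau|d_t|(G^c)\to0,\qquad\|d_t-e\|\to0\ \text{ if $\nu_t$ has phase }\psi^*+o(1).
\end{equation}
By Lemma~\ref{lem:time}, the inputs of $\nu$ and of its shift differ by at most $C\Omega|s|$. By \eqref{eq:dh} and (C3), $d_{t+1}=d_tP^h_{t,t+1}+\xi_t$, where $h$ is the shifted input, $\|\xi_t\|\le C$ and $|\xi_t|(G^c)\le C\sqrt p$. Let $L=\sup_t\|d_t\|$ and $L'=\sup_t|d_t|(G^c)$, which are finite. From \eqref{eq:doeb} we get $L\le C+CL'$. From \eqref{eq:kill} we get $L'\le C\tau(pL+\sqrt p)$. Hence $L\le C$ and $\tau L'\le C\tau^2\sqrt p\to0$.

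For the last assertion, apply \eqref{eq:C1} along the segment between $\nu_{t-T}$ and $\nu_{t-T+s}$. It shows that $d_t$ is within $C\lambda+o(1)$ of a bounded multiple of $e$. Since $\ell(d_t)=1+o(1)$ and $\lambda$ is arbitrary, \eqref{eq:d} follows. Letting $s\to0$, the same bounds hold for $\partial_t\nu_t/\Omega$.

\medskip\noindent\textbf{Step 5: the cycle.} Let $\mu$ be a close orbit with a passage at time $0$, and let $s_0$ be a passage of $\nu$. Put $m=\lceil(T+\frac12)\Omega/2\pi\rceil$, and let $t_l$ be the $(lm)$-th passage of $\mu$ after time $0$. In this step $t_0$ thus denotes $0$. Then $\Delta_l=t_{l+1}-t_l\in[T,T+1]$. Let $s_{l+1}$ be the passage of $\nu$ nearest to $s_l+\Delta_l$. Define
\[
q_l=\mu_{t_l}-\nu_{s_l},\qquad b_l=|q_l|(G^c),\qquad\varphi_l=\Omega(s_{l+1}-s_l-\Delta_l).
\]
Both orbits are close, so $\varphi_l=o(1)$. We have
\begin{equation}\label{eq:rec}
q_{l+1}=\big(S_{\Delta_l}\mu_{t_l}-S_{\Delta_l}\nu_{s_l}\big)-\varphi_ld,
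\end{equation}
where $d$ is a difference quotient that satisfies all of \eqref{eq:d}. By \eqref{eq:C1}, the bracket equals $c_le$, with $|c_l|\le C\|q_l\|$, up to an error $2\lambda\|q_l\|+C_Tb_l$. Since $\ell(q_{l+1})=0$, we get $|\varphi_l-c_l|\le C\lambda\|q_l\|+C_Tb_l$. For a small fixed $\lambda$, it follows that
\begin{equation}\label{eq:contr}
\|q_{l+1}\|\le\tfrac14\|q_l\|+C_Tb_l,\qquad|\varphi_l|\le C_T\|q_l\| .
\end{equation}

We now bound the $b_l$. Let $P_l$ and $P_l'$ be the kernels over the $l$-th interval for the inputs of $\mu$ and of $\nu$. These inputs differ by at most $C_T\|q_l\|$. The bracket in \eqref{eq:rec} is $q_lP_l+\nu_{s_l}(P_l-P_l')$. Hence, on $G^c$, the measure $|q_{l+1}|$ is at most $(|q_l|\mathbf 1_{G^c})P_l$ plus a measure of mass
\[
C_T\big(p+\sqrt p+|d|(G^c)\big)\|q_l\|=o(1/\tau)\,\|q_l\| .
\]
By \eqref{eq:kill}, $\sum_{l\le n}b_l\le C\tau b_0+o(1)\sum_{l\le n}\|q_l\|$ for every $n$. We insert this in \eqref{eq:contr}. Since $T$ is now fixed, we obtain for large $j$
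\begin{equation}\label{eq:sum}
\sum_{l\ge0}\big(\|q_l\|+|\varphi_l|\big)\le C\big(\|q_0\|+\tau|q_0|(G^c)\big).
\end{equation}

Apply \eqref{eq:sum} to $\mu_t=\nu_{s'+t}$, where $s'$ is the passage of $\nu$ that follows $s_0$. The right-hand side is $o(1)$. So $\|\nu_{s'+t_l}-\nu_{s_l}\|\to0$ as $l\to\infty$, and
\[
s'+t_l-s_l\ \longrightarrow\ T^+:=s'-s_0-\Omega^{-1}\sum_l\varphi_l=\frac{2\pi+o(1)}\Omega .
\]
Any limit point of $\nu_{s_l}$ is therefore fixed by $S_{T^+}$. Its orbit is close, so it is not stationary and its minimal period is $T^+$. From now on $\nu$ is this periodic orbit, which lies in $\cS$. By \eqref{eq:sum} it attracts every close orbit, and hence all of $\overline\cS$.

Let $\Pi$ be the Poincar\'e map at $\nu_{s_0}$, and let $q\in\ker\ell$ be smooth and of zero mass. The density of $\nu_{s_0}$ is positive, so \eqref{eq:sum} applies to $\mu_0=\nu_{s_0}+\epsilon q$ for small $\epsilon$. Letting $\epsilon\to0$ gives $\sum_l\|D\Pi^{lm}q\|<\infty$. The operator $D\Pi$ is compact and its eigenvectors with nonzero eigenvalue are smooth. So its spectral radius is less than $1$. The cycle is stable, and by Step~2 it is dominant.

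\medskip\noindent\textbf{Step 6: the data of the cycle.} Normalize the isochron map by $\vartheta(\nu_{s_0})=\psi^*$. Then $\psi_t:=\vartheta(\nu_t)$ satisfies $\|\nu_t-\sigma_{\psi_t}\|=o(1)$, and $\psi_t=\psi_0+\Omega't+o(1)$ on bounded intervals. Hence $\omega_j\to\omega$, and $\gamma_j\to\gamma^+$ in $C^2$.

In the setting of Step~5 we have $\vartheta(\mu_0)-\psi^*=\frac{2\pi}{\Omega T^+}\sum_l\varphi_l$. So \eqref{eq:sum} gives
\begin{equation}\label{eq:Dth}
|D\vartheta(\nu_{s_0})q|\le C\big(\|q\|+\tau|q|(G^c)\big)
\end{equation}
for smooth $q\in\ker\ell$ of zero mass. The tangent vector $d=\Omega^{-1}\partial_t\nu|_{t=s_0}$ satisfies \eqref{eq:d} and $D\vartheta(\nu_{s_0})d=1+o(1)$. So \eqref{eq:Dth} holds for all smooth $q$ of zero mass.

Given any $\lambda$ and $t$, choose $t'\in[T,T+1]$ with $\nu_{t+t'}=\nu_{s_0}$. Then $D\vartheta(\nu_t)=D\vartheta(\nu_{s_0})DS_{t'}(\nu_t)$. By \eqref{eq:dh} and (C3), $|DS_{t'}q|(G^c)\le|q|(G^c)+C_T\sqrt p\,\|q\|$. We apply \eqref{eq:Dth} to $DS_{t'}q-\la q,\chi(\Theta-\psi_t)\ra d$, with $q=\delta_x-\nu_t$, and we use \eqref{eq:C1}. Normalizing $\la\bar\rho,\chi\ra=0$, we obtain
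\begin{equation}\label{eq:chi}
\chi_t=\chi(\Theta-\psi_t)+o(1)\ \text{ on }G,\qquad|\chi_t|\le C\tau\ \text{ on }E .
\end{equation}

To identify $Z_j$, take a control $|u|\le1$ and put $q=\partial_\epsilon S_1^{\epsilon u}\nu_0|_{\epsilon=0}$. By Duhamel's formula, $\la q,\chi_1\ra=\int_0^1Z_j(\psi_t)\cdot u_t\,dt$. We have $\|q\|\le C$ and $|q|(G^c)\le C\sqrt p$. As in Step~3, we may differentiate \eqref{eq:C0} in $\epsilon$. With \eqref{eq:chi}, this shows that $\la q,\chi_1\ra$ is within $o(1)$ of the same quantity for \eqref{eq:avg}, which is $\int_0^1Z^+(\psi_0+\Omega't)\cdot u_t\,dt$. The error is uniform in $u$. Hence $Z_j\to Z^+$ in $L^1(\T)$.

To bound $\sD_j$, let $X$ be the block with law $\nu_t$ and let $\mathcal L_t$ be its generator. The pairing with $\chi_t$ is conserved by the linearized flow. So $\partial_t\chi_t+\mathcal L_t\chi_t+KZ_j(\psi_t)\cdot g$ does not depend on $x$. By It\^o's formula, the variable
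\[
\Xi=\chi_1(X_1)-\chi_0(X_0)+K\int_0^1Z_j(\psi_t)\cdot g(X_t)\,dt
\]
has variance $2N\int_0^1\la\nu_t,|\nabla\chi_t|^2\ra\,dt\ge2\sD_j(1-T^+)$. By (C1) and averaging, $\Theta(X_t)-\psi_t$ converges in law to the stationary diffusion $\bar\phi$ associated with the wave, in its moving frame. We use \eqref{eq:chi}, the bound $p\tau^2\to0$ and the convergence of $Z_j$. The variance of $\Xi$ then converges to that of
\[
\chi(\bar\phi_1)-\chi(\bar\phi_0)+K\int_0^1\la\bar\rho,\chi'\,\Gamma(\bar\phi_t-\cdot)\ra\,dt .
\]
By \eqref{eq:adj} and It\^o's formula, this variance is $2\sD^+$. So $\limsup_j\sD_j\le\sD^+$.

\medskip\noindent\textbf{Step 7: the size of one step.} In this step the constants are absolute. By Step~6, $\Gamma_j$ converges in $C^2$ to the coupling function of $(\gamma^+,Z^+)$, which is
\[
\Gamma^+=\iint\Gamma(\cdot+\phi'-\phi)\,\chi'(\phi)\,\bar\rho(d\phi)\,\bar\rho(d\phi').
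\]
Proposition~\ref{pr:wave}(3) and the Cauchy--Schwarz inequality give
\[
\la\bar\rho,|\chi'|\ra^2\le\la\bar\rho,\chi'^2\ra\le1+C\eps,\qquad
|\la\bar\rho,e^{i\phi}\ra|\ge1-C\eps,\qquad
\big|\la\bar\rho,(e^{-i\phi}-1)(\chi'-1)\ra\big|\le C\eps .
\]
Since $\la\bar\rho,\chi'\ra=1$, the last two bounds give $\la\bar\rho,e^{i\phi}\ra\la\bar\rho,e^{-i\phi}\chi'\ra=1+O(\eps)$. Therefore
\[
\|\Gamma^+/A-\sin\|_{C^2}\le(1+C\eps)\eta+C\eps,\qquad\sD^+\le(1+C\eps)\sD .
\]
These bounds use only \eqref{eq:plus}. They show that $\Gamma^+$, and hence $\gamma^+$, is not constant. Finally $\|(\gamma^+)''\|_\infty\le\|\gamma''\|_\infty$. After shifting the origin of the phase by $\la\bar\rho,\phi\ra$, Taylor's formula gives $\|\gamma^+-\gamma\|_\infty\le C\eps\|\gamma''\|_\infty$. Since $\eps\le\sD_*/(KA)$, the proposition follows. \qed

\section{Proof of Theorem~\ref{th:no}}\label{sec:no}

We slow down a large region at a small entropy cost. This idea is due to Mountford \cite{Mo} and to Ram\'irez and Varadhan \cite{RV}, for particle systems on $\mathbb Z$. Here the delay is spread over many levels, as in a Mermin--Wagner argument.

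\medskip\noindent\textbf{Step 1: the time change.} Fix $s>0$ and integers $n_0<n_1$ with $s\Lambda_{n_0}\le1/2$. Sums over $n$ run from $n_0$ to $n_1$. Let
\[
\mathcal R=\sum_n\frac1{N_n\Lambda_n},\qquad a_n=\frac s{\mathcal RN_n\Lambda_n},
\]
and take $t\ge1/\Lambda_{n_1}$. For $u\in[0,t]$ define the local time of the site $v$ by
\[
c_v(u)=u-\sum_na_n\big(1-\Lambda_n(t-u)\big)_+\mathbf 1_{B_n}(v),
\]
and extend it with slope $1$. Then $c_v(0)=0$ and $\dot c_v\in[\frac12,1]$. For $v\in B_{n_0}$ we have $c_v(t)=t-s$.

Let $X$ solve \eqref{eq:model} from a configuration $\theta$, with one modification: at time $c_v(u)$, the site $v$ reads the angle of $w$ at time $\min(c_v(u),c_w(u))$. Put $Y_v(u)=X_v(c_v(u))$. The drift of $Y_v$ is multiplied by $\dot c_v$, and its noise is $\sqrt{2\dot c_v}\,d\tilde W_v$ for independent Brownian motions $\tilde W_v$. At time $u$ it reads $Y_w$ at time $\min(u,c_w^{-1}(c_v(u)))$.

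Both systems are delay equations with unique pathwise solutions. So $X$ is adapted to $W$ and $Y$ is adapted to $\tilde W$. In both systems the delay is at most $2|c_v(u)-c_w(u)|$. Finally $Y(t)=X(t-s)$ on $B_{n_0}$.

\medskip\noindent\textbf{Step 2: the cost.} Define
\[
f_n(u,v)=\mathbf 1_{\{t-1/\Lambda_n\le u\le t\}}\Big(\Lambda_n\mathbf 1_{B_n}(v)+\sum_wJ_{vw}\,|\mathbf 1_{B_n}(v)-\mathbf 1_{B_n}(w)|\Big).
\]
Then $f_n\le2\Lambda_n$ and $\sum_vf_n(u,v)\le3N_n\Lambda_n$. For $n\le n'$ this gives
\begin{equation}\label{eq:orth}
\int_0^t\sum_vf_nf_{n'}\,du\le6N_n\Lambda_{n'}\le6\cdot2^{-(n'-n)/2}\sqrt{N_n\Lambda_nN_{n'}\Lambda_{n'}} .
\end{equation}
Clearly $|\dot c_v-1|\le\sum_na_nf_n$.

To estimate the effect of the delays, split $\bH$ into the shells $B_{n_0}$ and $B_l\setminus B_{l-1}$, $l>n_0$. There is no delay within a shell. If $v$ is not in the shell $\mathsf S$, then $J_{vw}$ and the delay $d$ are the same for all $w\in\mathsf S$. So $v$ only sees the average of $e^{i\theta_w}$ over $\mathsf S$. During a time $d$, this average changes by at most $C(d+\sqrt{d/|\mathsf S|})$ in $L^2(\bP)$.

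The shells outside $B_n$ have size at least $N_n$. The square roots of the sizes of the shells inside $B_n$ sum to at most $C\sqrt{N_n}$, and for $v\notin B_n$ the rate $J_{vw}$ is constant over $w\in B_n$. Hence, in both systems, the delays change the drift at $(u,v)$ by at most
\[
C\sum_n\big(a_n+\sqrt{a_n/N_n}\big)f_n(u,v)\qquad\text{in }L^2(\bP).
\]
By \eqref{eq:orth}, the right-hand side in Lemma~\ref{lem:change}, for $Y$ on $[0,t]$ and for $X$ on $[0,t-s]$, is at most
\[
C\sum_n\Big(a_n^2+\frac{a_n}{N_n}\Big)N_n\Lambda_n\le C\Big(\frac{s^2}{\mathcal R}+s\Lambda_{n_0}\Big).
\]

\medskip\noindent\textbf{Step 3: conclusion.} Let $f$ be continuous with $|f|\le1$. Applying Lemma~\ref{lem:change} twice, we get for all $t\ge1/\Lambda_{n_1}$
\[
\|\cP_{t+1}f-\cP_{t+1-s}f\|_\infty\le C\Big(\frac{s^2}{\mathcal R}+s\Lambda_{n_0}\Big)^{1/2}+\sup_{\theta=\theta'\text{ on }B_{n_0}}|\cP_1f(\theta)-\cP_1f(\theta')| .
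\]
The function $\cP_1f$ is uniformly continuous, so the last term is small when $n_0$ is large. By assumption we can then choose $n_1$ so that $\mathcal R$ is as large as we wish. \qed

\appendix

\section{The phase equation at low temperature}\label{app:phase}

We identify $\T$ with $(-\pi,\pi]$ and fix $r=10^{-3}$. We study
\begin{equation}\label{eq:KD}
\partial_t\rho=\eps\rho''-(\rho\,U[\rho])',\qquad U[\rho](\phi)=\int\Gamma(\phi'-\phi)\rho(d\phi'),
\end{equation}
where $\Gamma$ is smooth, $\|\Gamma-\sin\|_{C^2}\le\eta\le10^{-3}$, and $\eps$ is smaller than an absolute constant. The constants $c,C$ are absolute. We say that $\rho$ is \emph{$r'$-clustered at $y$} if $\rho(|\phi-y|\le r')\ge1-r'$.

A drift $\beta(t,\phi)$ is \emph{admissible} if $\beta(t,0)=0$, $|\beta+\sin|\le\frac1{10}$, $|\beta'+\cos|\le\frac1{10}$ and $|\beta''|\le2$. In that case $\beta'\le-\frac13$ for $|\phi|\le1$, and $\beta'\ge\frac13$ within distance $1$ of $\pi$. Moreover $\beta\operatorname{sgn}\phi\le-\frac13$ for $1\le|\phi|\le\pi-\frac12$. If $\rho$ is $2r$-clustered at $0$, then $\beta[\rho]:=U[\rho]-U[\rho](0)$ is admissible, with strict inequalities.

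\begin{lemma}\label{lem:one}
Let $d\phi_t=\beta(t,\phi_t)dt+\sqrt{2\eps}\,dW_t$ with $\beta$ admissible, and let $P_{s,t}$ be the associated kernel.
\begin{enumerate}
\item If $|\phi_0|\le r$, then $\bP(\sup_{t\le1/\eps}|\phi_t|>2r)\le e^{-c/\eps}$.
\item For every $\phi_0$, $\bP(|\phi_t|>r/2)\le e^{-c/\eps}+C\eps^{-1}e^{-ct}$ and $\E\phi_t^2\le C\eps+C\eps^{-1}e^{-ct}$.
\item For $t-s\ge1$, $\|(P_{s,t}f)'\|_\infty\le C\eps^{-1/2}e^{-c(t-s)/|\log\eps|}\operatorname{osc}f$.
\item We have $|(P_{s,t}f)'|\le e^{2(t-s)}\|f'\|_\infty$. If $t-s\le\eps^{-1/4}$ and $|\phi|\le r$, then
\[
|(P_{s,t}f)'(\phi)|\le2\|f'\|_\infty,\qquad|(P_{s,t}f)''(\phi)|\le Ce^{-(t-s)/3}\|f\|_{C^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With probability $1-e^{-c/\eps}$, the noise $\sqrt{2\eps}W$ oscillates by less than a small absolute constant on each unit interval of $[0,1/\eps]$. On this event the path follows the noiseless flow closely on each such interval. This gives (1). It also shows that, once in $\{|\phi|\le\pi-\frac12\}$, the path reaches $[-r/2,r/2]$ in a bounded time and stays there.

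Near $\pi$ the drift is repelling. By flowing backwards we find a noiseless solution $y_t$ that stays within $\frac12$ of $\pi$. Put $w=\phi_t-y_t$ and $\Phi=(w^2+24\eps)^{-1}$. While $\phi_t$ is within $\frac12$ of $\pi$, the drift of $\Phi$ is at most
\[
-\tfrac23w^2\Phi^2-2\eps\Phi^2+8\eps w^2\Phi^3\le-\big(\tfrac13w^2+2\eps\big)\Phi^2\le-\Phi/12 .
\]
So the path stays in this region until time $t$ with probability at most $C\eps^{-1}e^{-t/12}$. This gives the first bound in (2) for $t\le1/\eps$, and the Markov property extends it to all $t$. The second bound follows because the drift of $1-\cos\phi_t$ is at most $-c(1-\cos\phi_t)+\eps+C\mathbf 1_{|\phi_t|>r}$.

By Girsanov's theorem, the laws at time $s+1$ from two starting points $\phi,\phi'$ have relative entropy at most $C|\phi-\phi'|^2/\eps$. This bounds the gradient after one time unit by $C\eps^{-1/2}\operatorname{osc}f$. Together with (2), it also gives Doeblin's condition in time $C|\log\eps|$, with an absolute constant. This proves (3).

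For (4), the first two derivatives of the stochastic flow are $\mathsf J_t=\exp\int_s^t\beta'$ and $\mathsf J_t\int_s^t\beta''\mathsf J$. On the event of (1) they are at most $e^{-(t-s)/3}$ and $6e^{-(t-s)/3}$. The complement contributes at most $e^{C\eps^{-1/4}-c/\eps}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
There is an absolute constant $c_0>0$ with the following property. Let $Q$ be a law on paths with marginals $\rho_t$. Let $\bP$ be the law of the diffusion with drift $U[\rho_t]$, noise $\sqrt{2\eps}$ and initial law $\rho_0$. Assume that $\Ent(Q|\bP)\le c_0/\eps$ and that $\rho_0$ is $r$-clustered at $y_0$. Let $\dot y_t=U[\rho_t](y_t)$. Then $\rho_t$ is $2r$-clustered at $y_t$ for all $t$, and $r/2$-clustered at $y_t$ for $t\ge1/\eps$.
\end{lemma}

\begin{proof}
Under $\bP$, the process $\phi_t-y_t$ has the drift $\beta[R_{-y_t}\rho_t]$. As long as this drift is admissible, Lemma~\ref{lem:one} bounds by $e^{-c/\eps}$ the probability of $\{|\phi_0-y_0|\le r,\,|\phi_t-y_t|>2r\}$. For $t\ge1/\eps$ it bounds in the same way the probability of $\{|\phi_t-y_t|>r/2\}$. By \eqref{eq:ent}, these events have $Q$-probability at most $r/2$ if $c_0$ and $\eps$ are small. This gives the conclusion up to that time. The drift is then strictly admissible. Being continuous in time, it never ceases to be admissible.
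\end{proof}

\begin{proposition}\label{pr:wave}
Equation \eqref{eq:KD} has a traveling wave $R_{\bar\omega t}\bar\rho$ with the following properties.
\begin{enumerate}
\item The solutions with $r$-clustered initial data converge to $\{R_\psi\bar\rho:\psi\in\T\}$ in the supremum norm, uniformly in the data.
\item Let $\mathcal A$ be the linearization at $\bar\rho$ in the moving frame. There is a smooth function $\chi$ such that $e^{t\mathcal A}q\to-\la q,\chi\ra\bar\rho'$ in the supremum norm, uniformly over $q$ of zero mass with $\|q\|\le1$. It satisfies $\la\bar\rho,\chi'\ra=1$ and
\begin{equation}\label{eq:adj}
\eps\chi''+(U[\bar\rho]-\bar\omega)\chi'+f=\mathrm{const},\qquad f(\phi)=\la\bar\rho,\chi'\,\Gamma(\phi-\cdot)\ra .
\end{equation}
\item We have $\la\bar\rho,\phi^2\ra\le C\eps$ and $\la\bar\rho,(\chi'-1)^2\ra\le C\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:rigid} with zero entropy and work in the frame of $y_t$. There the equation is autonomous, with the admissible drift $\beta[\rho_t]$. By Lemma~\ref{lem:one}(2), after a time $1/\eps$ we have
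\begin{equation}\label{eq:tight}
\rho_t(|\phi|>r)\le e^{-c/\eps},\qquad\la\rho_t,\phi^2\ra\le C\eps .
\end{equation}
Let $\rho,\tilde\rho$ be two solutions that satisfy \eqref{eq:tight} for all $t\ge0$. Let $w_t$ be their Wasserstein-$1$ distance, and let $P$ be the kernel with drift $\beta[\rho_t]$. For $|f'|\le1$,
\[
\la\rho_t-\tilde\rho_t,f\ra=\la\rho_0-\tilde\rho_0,P_{0,t}f\ra+\int_0^t\big\la\tilde\rho_s,(\beta[\rho_s]-\beta[\tilde\rho_s])(P_{s,t}f)'\big\ra\,ds .
\]
The point of this frame is that $|\beta[\rho_s]-\beta[\tilde\rho_s]|(\phi)\le2|\phi|w_s$. With \eqref{eq:tight} and Lemma~\ref{lem:one}(3),(4), we get
\[
w_t\le C_\eps e^{-\eps^{1/4}t}w_0+\int_0^t\mathsf k(t-s)w_s\,ds,
\]
where $\mathsf k(t)=C\sqrt\eps$ for $t\le\eps^{-1/4}$, and $\mathsf k(t)=Ce^{-ct/|\log\eps|}$ afterwards. Since $\int_0^\infty\mathsf k(t)e^{\eps^{1/4}t}dt\le\frac12$, the distance $w_t$ decays exponentially. Comparing a solution with its time shifts, we see that it converges to a stationary solution $\bar\rho$, which satisfies \eqref{eq:tight}. We put $\bar\omega=U[\bar\rho](0)$. Parabolic smoothing gives (1).

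The same inequality holds for the linearization in this frame, which is $\tilde{\mathcal A}q=\mathcal Aq+U[q](0)\bar\rho'$. So $e^{t\tilde{\mathcal A}}$ decays exponentially. Since $\mathcal A\bar\rho'=0$,
\[
e^{t\mathcal A}q=e^{t\tilde{\mathcal A}}q-\bar\rho'\int_0^tU[e^{s\tilde{\mathcal A}}q](0)\,ds .
\]
This gives the limit in (2) and defines $\chi$ up to a constant. The choice $q=\bar\rho'$ gives $\la\bar\rho,\chi'\ra=1$. The pairing $\la e^{t\mathcal A}q,\chi\ra$ is constant in $t$. This is \eqref{eq:adj}, and it implies that $\chi$ is smooth.

For (3), let $L^2=\la\bar\rho,\chi'^2\ra$. The function $f$ of \eqref{eq:adj} satisfies $\|f\|_{C^2}\le CL$. Moreover $\chi'=\int_0^\infty(P_{0,t}f)'dt$, where $P$ now has the drift $\beta[\bar\rho]$. By Lemma~\ref{lem:one}(3), the part $t\ge\eps^{-1/4}$ is at most $\eps L$. By Lemma~\ref{lem:one}(4), the remaining part is $CL$-Lipschitz on $[-r,r]$, and it is bounded everywhere by $CLe^{2\eps^{-1/4}}$. With \eqref{eq:tight}, this gives $L^2-1=\operatorname{Var}_{\bar\rho}(\chi')\le C\eps L^2$. Hence $L^2-1\le C\eps$.
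\end{proof}

\begin{lemma}\label{lem:steer}
For each $\alpha>0$ there is a finite family of bounded controls $(a_1,a_2)$, defined on bounded intervals and with $\int(a_1^2+a_2^2)dt<\alpha$, with the following property. If $\eta$ and $\eps$ are small enough, then for every $\rho_0$ one of the extra drifts $a_1(t)\Gamma(-\phi)+a_2(t)\Gamma(\frac\pi2-\phi)$ steers \eqref{eq:KD} to an $r/2$-clustered measure.
\end{lemma}

\begin{proof}
By compactness and continuity, it suffices to steer each $\rho_0$ arbitrarily close to a Dirac mass when $\eta=\eps=0$. The drift is then $\im((z+a_1+ia_2)e^{-i\phi})$, with $z=\la\rho,e^{i\phi}\ra$. By \eqref{eq:kick}, an arbitrarily cheap control makes $z\ne0$. Without control,
\[
\partial_t|z|^2=2\big\la\rho,(\im ze^{-i\phi})^2\big\ra .
\]
So the orbit has a limit point that is supported on two antipodal points. By continuity we may start from this limit point. If it has two atoms, an arbitrarily cheap control makes them non-antipodal. Their gap $y$ then solves $\dot y=-\sin y$ and tends to $0$.
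\end{proof}

\section{Estimates uniform in the size of the block}\label{app:unif}

\begin{lemma}\label{lem:gir}
For every block, every probability measure $\mu$ and every Borel set $B$, the derivative with respect to the input in the direction $k$ satisfies
\begin{equation}\label{eq:dh}
\big|\partial_k(\mu P^h_{s,t})\big|(B)\le\|k\|_{L^2(s,t)}\,\big(\mu P^h_{s,t}(B)\big)^{1/2}.
\end{equation}
On a bounded time interval, the first two derivatives of $(\mu,u)\mapsto S^u_t\mu$, for the total variation and supremum norms, are bounded independently of the block.
\end{lemma}

\begin{proof}
Let $\mathcal M=(2N)^{-1/2}\int_s^tV(X)k\cdot dW$. Since $|Vk|^2\le N|k|^2$, we have $\la\mathcal M\ra\le\frac12\|k\|_{L^2}^2$. By Girsanov's theorem, the first two derivatives of $\E^hf(X_t)$ are $\E^h[f(X_t)\mathcal M]$ and $\E^h[f(X_t)(\mathcal M^2-\la\mathcal M\ra)]$. This gives \eqref{eq:dh}, and it bounds the second derivative by $\|k\|_{L^2}^2\|f\|_\infty$. Now $S_t^u\mu=\mu P^h_{0,t}$, where $h_t=K\la\mu P^h_{0,t},g\ra+u_t$. We differentiate this Volterra equation twice and apply Gr\"onwall's lemma.
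\end{proof}

\begin{lemma}\label{lem:time}
If $K\le N$, then $|\partial_t^l\la S_t\mu,g\ra|\le C_lN^l$, where $C_l$ depends only on $l$, $F$ and $K_1$.
\end{lemma}

\begin{proof}
Put $\|f\|_{(l)}=\sum_{\xi\in\mathbb Z^N}|\hat f(\xi)|(1+|\xi|_1)^l$. These norms are submultiplicative. The norms of $g$, and of each component of $b$ and $V$, are bounded independently of $N$. So the operators $\Delta+b\cdot\nabla$ and $V^{\top}\nabla$ are bounded from $\|\cdot\|_{(l+2)}$ to $\|\cdot\|_{(l)}$, uniformly in $N$. It remains to iterate the identity
\[
N^{-1}\partial_t\la\mu_t,f\ra=\la\mu_t,\Delta f+b\cdot\nabla f\ra+\tfrac KN\la\mu_t,g\ra\cdot\la\mu_t,V^\top\nabla f\ra .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:change}
Let $b$ and $\cP_t$ be the drift and the semigroup of \eqref{eq:model}, on $\bH$ or on a block, in the original time unit. Let $dY_v=\beta_v\,dt+\sqrt2\,\sigma_v(t)\,dW_v$ with $Y_0=\theta$, where $\beta$ is adapted and $\sigma$ is deterministic. Then
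\[
\big\|\mathrm{Law}(Y_T)\cP_1-\delta_\theta\cP_{T+1}\big\|^2\le C\,\E\int_0^T\sum_v\big(|\beta_v-b_v(Y_t)|^2+|\sigma_v-1|^2\big)dt,
\]
where $C$ depends only on $F$ and $\Lambda_0$. In particular, for a block of size $N$ and $0\le s\le T$,
\begin{equation}\label{eq:shift}
\|\delta_\theta\cP_{T+s+1}-\delta_\theta\cP_{T+1}\|\le Cs\sqrt{N/T}.
\end{equation}
\end{lemma}

\begin{proof}
Continue $Y$ on $[T,T+1]$ according to \eqref{eq:model}. On $[0,T]$ let
\[
dO_v=-O_v\,dt+\sqrt2(\sigma_v-1)\,dW_v,\qquad O_0=0,
\]
and let $O$ decrease linearly to $0$ on $[T,T+1]$. In the $\ell^2$ norm, $\E|O_T|^2+\E\int_0^T|O_t|^2dt\le C\int_0^T|\sigma-1|^2dt$. The process $Y-O$ has the noise of \eqref{eq:model}, and it equals $Y$ at time $T+1$. The drift $b$ is Lipschitz in $\ell^2$, because $J$ is symmetric with bounded row sums. So the drift of $Y-O$ differs from $b(Y-O)$ by at most $|\beta-b(Y)|+C|O|$ on $[0,T]$, and by at most $C|O_T|$ afterwards. Girsanov's theorem and Pinsker's inequality give the first bound. For \eqref{eq:shift}, take $Y_t=\theta((1+s/T)t)$, where $\theta(\cdot)$ is the solution started at $\theta$.
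\end{proof}

\end{document}
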